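# Moments of the subcritical 2d directed polymer by counting records

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lygkonis and Zygouras proved that all moments of the two-dimensional directed polymer partition function converge throughout the subcritical regime. We give a one-page proof of the uniform moment bound behind their theorem. It uses the Markov property, the bound $P(S_n=z)\le 1/n$, and the law of the number of records of a random permutation. We also replace their concentration hypothesis for negative moments by a necessary and sufficient condition, and recover their other theorems.

## 1. Introduction

Let $S$ be simple random walk on $\mathbb Z^2$, with expectation $E$ and kernel $q_n(z)=P(S_n=z)$. Let $\omega(n,z)$ be i.i.d., with $\mathbb E\omega=0$, $\mathbb E\omega^2=1$, and $\lambda(\beta)=\log\mathbb Ee^{\beta\omega}<\infty$ for all $\beta>0$. Fix $\hat\beta\in(0,1)$ and any sequence $\beta_N\sim\hat\beta\sqrt{\pi/\log N}$. Put
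$$
Y(n,z)=e^{\beta_N\omega(n,z)-\lambda(\beta_N)},\qquad W_n=E\prod_{k=1}^nY(k,S_k)\qquad(0\le n\le N).
$$

**Theorem 1.** *For every real $h\ge0$,*
$$
\lim_{N\to\infty}\mathbb E\,W_N^h=(1-\hat\beta^2)^{-h(h-1)/2}.\tag{1}
$$
*For each $h<0$, (1) holds if and only if*
$$
\mathbb Ee^{-s\omega}<\infty\quad\text{for some }s>0.\tag{2}
$$

This contains the main theorem of Lygkonis and Zygouras [LZ1, Theorem 1.1]. They use $N-1$ steps and a particular sequence $\beta_N$, which is covered because our sequence is arbitrary. For $h<0$ they assume that convex 1-Lipschitz functions of the disorder concentrate with tails $c_1e^{-t^\gamma/c_2}$, for some $\gamma>1$. Applied to a single coordinate, this assumption implies (2).

### Previous proofs

Caravenna, Sun and Zygouras [CSZ1] proved the convergence in law
$$
\log W_N\Rightarrow\mathcal N(-\rho^2/2,\rho^2),\qquad\rho^2=-\log(1-\hat\beta^2).\tag{3}
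$$
Simpler proofs of (3) are in [CC, CD]. As in [LZ1] and [CZ], we use (3) to identify the limit in (1). The difficulty is to show that all moments stay bounded for every $\hat\beta<1$. I know of two earlier methods.

* **Operator bounds.** [LZ1] expand the moments over sequences of set partitions and use a renewal representation. They prove weighted $\ell^q$ versions of the Dell'Antonio–Figari–Teta inequality with explicit constants, and optimise at $q\asymp\log N$. The method is developed further in [LZ2].
* **Induction over diagrams.** Cosco and Zeitouni [CZ] independently treated Gaussian disorder. They first remove multiple collisions, then bound collision diagrams of arbitrary length by an induction. Cosco and Nakajima [CN] extended this to general disorder, and Liu [L] sharpened it for small $\hat\beta$. These papers also allow $h$ to grow with $N$, which we do not attempt.

For negative moments, [LZ1] quote a lower-tail estimate from [CSZ2], proved by concentration of measure.

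### What is new

Both methods need delicate estimates that are uniform in the number $k$ of collisions. We observe that this is unnecessary. Taking the supremum over starting points makes the terms of the collision expansion submultiplicative in $k$. It therefore suffices to let $N\to\infty$ with $k$ **fixed**, and the error terms may depend arbitrarily badly on $k$. For fixed $k$, the estimate reduces to counting records.

Section 2 carries this out and proves (1) for $h\ge0$. Section 3 treats $h<0$ by a stopping-time argument. To my knowledge, the criterion (2) is new. These two sections are the whole proof of Theorem 1, given (3).

The remainder is supplementary. Section 4 recovers the other theorems of [LZ1]. The appendix reproves (3) under our exact hypotheses, so Theorem 1 depends on no unproved result about polymers.

### Conventions

Throughout, $N$ is large and constants $C$ do not depend on $N$. Write $\xi=Y-1$ and $\sigma^2=\mathbb E\xi^2$. As $\beta\downarrow0$ we have $\lambda(\beta)\sim\beta^2/2$, so $\sigma^2\sim\beta_N^2$. Let $\mathcal F_n$ be generated by the disorder up to time $n$. Then $(W_n)$ is a positive $(\mathcal F_n)$-martingale.

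Put $u_n=\sum_zq_n(z)^2$. We use the standard facts
$$
\sup_zq_n(z)\le\frac1n,\qquad R_N:=\sum_{n=1}^Nu_n\sim\frac{\log N}{\pi}.
$$
By Cauchy–Schwarz, two independent walks with arbitrary starting points meet at time $n$ with probability at most $u_n$.

## 2. Positive moments

Fix an integer $h\ge2$ and put $m=\binom h2$. Under $P_{\mathbf x}$, let $\mathbf S=(S^1,\dots,S^h)$ be independent walks started from $\mathbf x\in(\mathbb Z^2)^h$. Set
$$
V_n=\#\{i<j:S^i_n=S^j_n\},\qquad L_n=V_1+\dots+V_n.
$$
Given gaps $\mathbf t=(t_1,\dots,t_k)$, write $n_r=t_1+\dots+t_r$ and $n_0=0$. Define $a_0=1$ and
$$
a_k=a_k(N)=R_N^{-k}\,\sup_{\mathbf x}\sum_{\mathbf t\in\{1,\dots,N\}^k}E_{\mathbf x}[V_{n_1}\cdots V_{n_k}].
$$
We have $a_1\le m$, and the Markov property at time $n_k$ gives
$$
a_{k+l}\le a_k\,a_l.\tag{4}
$$

**Lemma 2.** *For all $k,N\ge1$,*
$$
a_k\le\binom{m+k-1}{k}+\frac{k^2m^k}{R_N}.
$$

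*Proof.* Expand each $V_{n_r}$ as a sum over pairs $e_r\subset\{1,\dots,h\}$. We must bound the sum, over $\mathbf t$ and $\mathbf e=(e_1,\dots,e_k)$, of $P_{\mathbf x}(\mathcal A_1\cap\dots\cap\mathcal A_k)$, where $\mathcal A_r$ is the event that the pair $e_r$ meets at time $n_r$. By the Markov property, each term is at most $u_{t_1}\cdots u_{t_k}$.

Call $r$ a *record* if $t_r>t_l$ for all $l<r$. In particular, $1$ is a record. Call $r\ge2$ a *switch* if $e_r\ne e_{r-1}$.

*Terms in which every switch is a record.* If $\mathbf t$ has $\operatorname{rec}(\mathbf t)$ records, there are $m^{\operatorname{rec}(\mathbf t)}$ such sequences $\mathbf e$. These terms therefore sum to at most $R_N^k\,E\,m^{\operatorname{rec}(T_1,\dots,T_k)}$, where the $T_r$ are i.i.d. with $P(T_r=t)=u_t/R_N$ for $1\le t\le N$.

Break ties by adding independent uniform $(0,1)$ variables to the $T_r$. This destroys no record and makes the ordering a uniform permutation. The rank of its $r$-th entry among the first $r$ is uniform, independently over $r$. Hence the record indicators are independent with means $1/r$, and
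$$
E\,m^{\operatorname{rec}(T_1,\dots,T_k)}\le\prod_{r=1}^k\Big(1+\frac{m-1}{r}\Big)=\binom{m+k-1}{k}.
$$

*The other terms.* Let $r$ be the first switch that is not a record, and let $j$ be the last record before $r$. Then $t_j=\max_{l<r}t_l$, and there is no switch strictly between $j$ and $r$. Thus
$$
t_r\le t_j,\qquad e_j=\dots=e_{r-1}\ne e_r.
$$
Choose $i\in e_r\setminus e_j$. Condition on $S^i$ up to time $n_{j-1}$ and on the whole paths of the other walks. This determines $\mathcal A_1,\dots,\mathcal A_{r-1}$. The event $\mathcal A_r$ then prescribes the value of the independent increment $S^i_{n_r}-S^i_{n_{j-1}}$, so its conditional probability is at most $1/(n_r-n_{j-1})\le1/t_j$. Bounding the other events by the Markov property as before, we get
$$
P_{\mathbf x}(\mathcal A_1\cap\dots\cap\mathcal A_k)\le\frac{\mathbf 1\{t_r\le t_j\}}{t_j}\prod_{l\ne r}u_{t_l}.
$$
Summing the right side first over $t_r$ and then over the other gaps gives $R_N^{k-1}$. There are at most $k^2m^k$ choices of $(j,r,\mathbf e)$. ∎

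**Proposition 3.** *For $0\le\theta<1$,*
$$
\limsup_{N\to\infty}\ \sup_{\mathbf x}E_{\mathbf x}\,e^{\theta L_N/R_N}\le(1-\theta)^{-m}.
$$

*Proof.* Fix $\eta\in(\theta,1)$. Since $0\le V_n\le m$ and $R_N\to\infty$, for large $N$ we have
$$
E_{\mathbf x}\,e^{\theta L_N/R_N}\le E_{\mathbf x}\prod_{n=1}^N\Big(1+\frac{\eta V_n}{R_N}\Big)\le\sum_{k\ge0}\eta^ka_k.
$$
The coefficient $\binom{m+k-1}{k}$ is a polynomial in $k$, so we can fix $K$ with $\eta^K\binom{m+K-1}{K}<\frac12$. By Lemma 2, $\eta^Ka_K\le\frac12$ for large $N$. Then (4) gives $\eta^ka_k\le m^K2^{-\lfloor k/K\rfloor}$ for all $k$.

This bound is summable and independent of $N$, so we may take the upper limit term by term. By Lemma 2, it is at most $\sum_k\binom{m+k-1}{k}\eta^k=(1-\eta)^{-m}$. Let $\eta\downarrow\theta$. ∎

**Proof of Theorem 1 for $h\ge0$.** First let $h\ge2$ be an integer, and let $\ell_{n,z}$ be the number of the $h$ walks at $z$ at time $n$. Averaging over the disorder gives
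$$
\mathbb E\,W_N^h=E_{\mathbf 0}\exp\sum_{n=1}^N\sum_z\big(\lambda(\ell_{n,z}\beta_N)-\ell_{n,z}\lambda(\beta_N)\big).\tag{5}
$$
Fix $\theta\in(\hat\beta^2,1)$. The quantity $\lambda(\ell\beta_N)-\ell\lambda(\beta_N)$ vanishes for $\ell=0,1$ and is asymptotic to $\binom\ell2\beta_N^2$ for fixed $\ell\ge2$. So, for large $N$,
$$
\lambda(\ell\beta_N)-\ell\lambda(\beta_N)\le\binom\ell2\frac{\theta}{R_N}\qquad(0\le\ell\le h).\tag{6}
$$
Since $\sum_z\binom{\ell_{n,z}}2=V_n$, we obtain $\mathbb EW_N^h\le E_{\mathbf 0}e^{\theta L_N/R_N}\le C$.

Thus all positive moments are bounded, and $(W_N^h)_N$ is uniformly integrable for every real $h\ge0$. By (3), $\mathbb EW_N^h\to e^{\rho^2h(h-1)/2}$, which is (1). ∎

*Credit.* With $K=1$, the proof of Proposition 3 is Khas'minskii's lemma [K], which only reaches $\theta<1/m$. The independence of records is classical [R]. Running maxima of time gaps also organise the chaos expansions of [CSZ1, CC]. The gain from a walk that has been free for a long time is also used in [CZ].

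## 3. Negative moments

We adapt a stopping-time argument that Junk [J] used in the weak disorder phase; see also [FJ, BM]. Here it reaches every negative exponent, because the log-normal lower tail decays faster than any power.

**Proof of Theorem 1 for $h=-p<0$.** Assume (2). For large $N$, we have $\mathbb EY^{-4p}\le2$ and $\mathbb E\xi^4\le C\sigma^4$. By Jensen's inequality, $J:=\mathbb EW_N^{-p}\le(\mathbb EY^{-p})^N$ is finite.

Given $\mathcal F_n$, the ratio $W_N/W_n$ is a convex combination of copies of $W_{N-n}$. By Jensen's inequality and the submartingale property of $W_n^{-p}$,
$$
\mathbb E[(W_N/W_n)^{-p}\mid\mathcal F_n]\le\mathbb EW_{N-n}^{-p}\le J.
$$
For $\varepsilon\in(0,1)$, let $\tau=\inf\{n\le N:W_n\le\varepsilon\}$, with $\inf\emptyset=\infty$. Then
$$
J\le\varepsilon^{-p}+J\,\mathbb E[W_\tau^{-p};\tau\le N].\tag{7}
$$
We show that the last expectation can be made at most $\frac12$. The constants below do not depend on $\varepsilon$.

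On $\{\tau\le N\}$, Markov's inequality gives $\mathbb P(W_N>2\varepsilon\mid\mathcal F_\tau)\le\frac12$. Hence
$$
\mathbb P(\tau\le N)\le2\,\mathbb P(W_N\le2\varepsilon).\tag{8}
$$

To control the overshoot at $\tau$, write $D_n=W_n/W_{n-1}=\sum_z\nu(z)Y(n,z)$, where $\nu$ is an $\mathcal F_{n-1}$-measurable probability vector. Let $\mathbb E'$ denote expectation given $\mathcal F_{n-1}$. Jensen's inequality gives $\mathbb E'D_n^{-4p}\le2$. Expanding the fourth power gives
$$
\mathbb E'(D_n-1)^4\le C\Big(\sigma^2\sum_z\nu(z)^2\Big)^2=C\big(\mathbb E'(D_n-1)^2\big)^2.
$$
By Cauchy–Schwarz,
$$
\mathbb E'[D_n^{-2p};D_n<\tfrac12]\le4\,\mathbb E'[(D_n-1)^2D_n^{-2p}]\le C\,\mathbb E'(D_n-1)^2.
$$
On $\{\tau\ge n\}\in\mathcal F_{n-1}$ we have $W_{n-1}>\varepsilon$, so $|D_n-1|\le|W_n-W_{n-1}|/\varepsilon$. Splitting according to whether $D_\tau\ge\frac12$, we get
$$
\mathbb E[W_\tau^{-2p};\tau\le N]\le\varepsilon^{-2p}\Big(4^p+C\varepsilon^{-2}\sum_{n=1}^N\mathbb E(W_n-W_{n-1})^2\Big)\le C\varepsilon^{-2p-2},\tag{9}
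$$
because the sum equals $\operatorname{Var}W_N\le C$.

Let $G$ have the normal law in (3). By Cauchy–Schwarz, (8) and (9),
$$
\limsup_{N\to\infty}\ \mathbb E[W_\tau^{-p};\tau\le N]^2\le C\varepsilon^{-2p-2}\,\mathbb P\big(G\le\log(2\varepsilon)\big).
$$
Fix $\varepsilon$ so small that the right side is less than $\frac14$. Then (7) gives $J\le2\varepsilon^{-p}$ for large $N$. This holds for every $p>0$, so (3) and uniform integrability give (1).

Conversely, suppose that $\mathbb EW_N^{-p}<\infty$ for one large $N$. Then $\mathbb EW_1^{-p}<\infty$ by Jensen's inequality. Since $W_1$ is the average of four independent weights and $\lambda\ge0$,
$$
\mathbb P(\omega\le-t)^4\le\mathbb P(W_1\le e^{-\beta_Nt})\le e^{-p\beta_Nt}\,\mathbb EW_1^{-p}.
$$
This implies (2), and completes the proof of Theorem 1. ∎

## 4. The other theorems of Lygkonis and Zygouras

### 4.1. The generalised Erdős–Taylor theorem

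Take Gaussian disorder and $\beta_N^2=t\pi/\log N$, where $0<t<1$. By (5) and Theorem 1,
$$
E_{\mathbf 0}\,e^{t\pi L_N/\log N}=\mathbb EW_N^h\longrightarrow(1-t)^{-m}.
$$
Hence $\pi L_N/\log N$ converges in law to $\Gamma(m,1)$. This is [LZ1, Theorem 1.4].

### 4.2. The averaged field

Let $Z_n(x,y)=E_x[\prod_{k=1}^{n-1}Y(k,S_k);S_n=y]$. Fix an integer $h\ge3$ and put $\kappa_n(z)=\|Z_n(0,z)\|_{L^h}$. We write $\|\cdot\|_p$ for $\ell^p$ norms.

**Lemma 4.** *For $1\le n\le N$, we have $\|\kappa_n\|_\infty\le C/n$ and $\|\kappa_n\|_1\le C$.*

*Proof.* We use the usual Hölder estimate for Feynman–Kac semigroups [S] and Coulhon's extrapolation argument [Co]. For $0\le\theta<1$, let
$$
T_n^\theta(\mathbf x,\mathbf y)=E_{\mathbf x}[e^{\theta L_n/R_N};\mathbf S_n=\mathbf y].
$$
These kernels form a semigroup. Choose conjugate exponents $r,s\in(1,\infty)$ with $r\theta<1$. For $n\le N$, Hölder's inequality and Proposition 3 give
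$$
\|T_n^\theta F\|_\infty\le C\sup_{\mathbf x}\big(E_{\mathbf x}|F(\mathbf S_n)|^s\big)^{1/s}\le Cn^{-h/s}\|F\|_s.
$$
Time reversal changes $L_n$ by at most $m$, so Proposition 3 also gives $\sum_{\mathbf x}T_n^\theta(\mathbf x,\mathbf y)\le C$.

Let $H=\max_{1\le n\le N}n^h\sup T_n^\theta$, which is finite. For $n\ge2$, write $n=n'+n''$ with $n',n''\ge n/3$, and take $F=T_{n''}^\theta(\cdot,\mathbf y)$. Then
$$
T_n^\theta(\mathbf x,\mathbf y)=T_{n'}^\theta F(\mathbf x)\le Cn^{-h/s}\|F\|_1^{1/s}\|F\|_\infty^{1/r}\le Cn^{-h}H^{1/r}.
$$
Also $T_1^\theta\le C$. So $H\le C\max(1,H^{1/r})$, and therefore $H\le C$. Thus $T_n^\theta\le C_\theta n^{-h}$ for each $\theta<1$.

Now take $\theta\in(\hat\beta^2,1)$ and $\mathbf z=(z,\dots,z)$. By (6) and Hölder's inequality,
$$
\kappa_n(z)^h\le T_n^\theta(\mathbf 0,\mathbf z)\le T_n^{r\theta}(\mathbf 0,\mathbf z)^{1/r}q_n(z)^{h/s}\le Cn^{-h/r}q_n(z)^{h/s}.
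$$
The standard bound $q_n(z)\le Cn^{-1}e^{-|z|^2/(Cn)}$ now gives a bound of the same form for $\kappa_n(z)$. ∎

We also need the Burkholder–Rosenthal inequality [HH, Theorem 2.12]. For martingale differences $d_i$ with conditional variances $v_i$, it states that
$$
\mathbb E\Big|\sum d_i\Big|^h\le C_h\,\mathbb E\Big(\sum v_i\Big)^{h/2}+C_h\sum\mathbb E|d_i|^h.
$$
Suppose finitely many $\mathcal F_{n-1}$-measurable variables $c_{n,z}$ satisfy $\|c_{n,z}\|_{L^h}\le b_n(z)$. List the sites $(n,z)$ in order of time. This inequality, Minkowski's inequality and $\|\xi\|_{L^h}\le C$ give
$$
\Big\|\sum_{n,z}c_{n,z}\,\xi(n,z)\Big\|_{L^h}\le C\sigma\Big(\sum_n\|b_n\|_2^2\Big)^{1/2}+C\Big(\sum_n\|b_n\|_h^h\Big)^{1/h}.\tag{10}
$$

**Theorem 5.** *For finitely supported $f$ and bounded $g$ on $\mathbb Z^2$, put*
$$
X_N(f,g)=\sum_{x,y}f(x)\big(Z_N(x,y)-q_N(y-x)\big)g(y).
$$
*There are $C$ and $N_0$ such that, for all $N\ge N_0$, all $f,g$, and all conjugate $p,p'\in(1,\infty)$,*
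$$
\|X_N(f,g)\|_{L^h}\le C\sqrt{\frac{p'}{\log N}}\ \|g\|_\infty\big(\|f\|_1+N^{1/p'}\|f\|_p\big).
$$

*Proof.* Normalise so that $\|g\|_\infty=1$ and $\|f\|_1+N^{1/p'}\|f\|_p=1$. Telescoping the product of the weights gives
$$
X_N(f,g)=\sum_{n=1}^{N-1}\sum_z\Big(\sum_xf(x)Z_n(x,z)\Big)E_z[g(S_{N-n})]\ \xi(n,z).
$$
So (10) applies with $b_n=|f|*\kappa_n$. By Lemma 4,
$$
\|b_n\|_1\le C,\qquad\|b_n\|_\infty\le\|f\|_p\|\kappa_n\|_{p'}\le\frac Cn\Big(\frac nN\Big)^{1/p'}.
$$
Hence $\sum_{n\le N}\|b_n\|_2^2\le Cp'$. Replacing the exponent $1/p'$ by $1/(4p')$ also gives $\|b_n\|_\infty\le Cn^{-3/4}N^{-1/(4p')}$. Since $h\ge3$ and $\|b_n\|_h^h\le\|b_n\|_1\|b_n\|_\infty^{h-1}$,
$$
\Big(\sum_n\|b_n\|_h^h\Big)^{1/h}\le CN^{-1/(6p')}\le C\sqrt{p'/\log N}.
$$
Insert these two bounds in (10). ∎

Write $\varphi_N=\varphi(\cdot/\sqrt N)$. The centred field of [LZ1] is $X_N(\varphi_N,\psi_N)/N$. If $\log w$ is Lipschitz, then $w_N$ varies by a bounded factor on each disc of radius $\sqrt N$, so $N^{1/p'}\|w_N\|_\infty\le C_w\|w_N\|_{p'}$. Together with Hölder's inequality, this gives
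$$
\|\varphi_N\|_1+N^{1/p'}\|\varphi_N\|_p\le(1+C_w)\,\|\varphi_N/w_N\|_p\,\|w_N\|_{p'}.
$$
Theorem 5 therefore implies the weighted estimate [LZ1, Theorem 1.5]. It has $p'$ in place of their factor $pp'$, and does not need their restriction $pp'\le\mathsf a_*\log N$.

Finally, let $\varphi\in C_c(\mathbb R^2)$. By [CSZ1], $\sqrt{\log N}\,X_N(\varphi_N,1)/N$ converges in law to a centred Gaussian with variance
$$
\frac{\pi\hat\beta^2}{1-\hat\beta^2}\int_0^1\!\!\iint\varphi(x)\,\frac{e^{-|x-y|^2/2t}}{2\pi t}\,\varphi(y)\,dx\,dy\,dt.
$$
Theorem 5 with $p=2$ bounds this sequence in every $L^h$, so all its moments converge. This is [LZ1, Theorem 1.3], whose original proof quotes the same Gaussian limit.

## Appendix. Proof of the log-normal limit (3)

We follow the block decomposition of Cosco and Donadini [CD]. The only earlier results used are Proposition 3, Lemma 4 and (10), none of which relies on (3).

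For a set of times $I$, let $W_I=E\prod_{n\in I}Y(n,S_n)$. This is the conditional expectation of $W_N$ given the disorder at times in $I$. Fix an integer $M$ and put
$$
B_j=\lfloor N^{j/M}\rfloor,\qquad A_j=\lfloor B_{j-1}\log N\rfloor,\qquad I_j=(A_j,B_j],\qquad I=\bigcup_{j=1}^MI_j.
$$
The variables $U_j=W_{I_j}-1$ are independent and centred.

*Step 1: removing the gaps.* For two walks, let $L'$ count their meetings at times in $[1,N]\setminus I$. Then
$$
\mathbb E(W_N-W_I)^2=\mathbb EW_N^2-\mathbb EW_I^2\le E_{\mathbf 0}\big[(1+\sigma^2)^{L_N}\min(1,\sigma^2L')\big].
$$
This tends to zero, because $\sigma^2E_{\mathbf 0}L'=O(\log\log N/\log N)$ and $(1+\sigma^2)^{L_N}$ is uniformly integrable by Proposition 3.

*Step 2: factorisation.* Each path weight is positive with mean one. So $\mathbb E|W_I-\prod_jW_{I_j}|$ is at most the $\ell^1$ distance between the law of $(S|_{I_1},\dots,S|_{I_M})$ and the product of its marginals. For $x,x'$ of equal parity, we have the standard estimate
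$$
\|q_d(\cdot-x)-q_d(\cdot-x')\|_1\le C|x-x'|/\sqrt d.
$$
By the Markov property and $E|S_n|\le\sqrt n$, the distance is therefore at most $C\sum_j\sqrt{B_{j-1}/(A_j-B_{j-1})}$, which tends to zero. Thus $W_N-\prod_j(1+U_j)\to0$ in $L^1$.

*Step 3: moments of the blocks.* We have
$$
\mathbb EU_j^2=\sum_{k\ge1}\sigma^{2k}\sum_{A_j<n_1<\dots<n_k\le B_j}u_{n_1}u_{n_2-n_1}\cdots u_{n_k-n_{k-1}}.
$$
The inner sum lies between the values of $(R_B-R_{A_j})R_B^{k-1}$ at $B=\lfloor B_j/k\rfloor$ and at $B=B_j$. By dominated convergence,
$$
\mathbb EU_j^2\longrightarrow\frac1M\,\frac{\hat\beta^2}{1-\hat\beta^2j/M}.
$$
The sum of these limits is a Riemann sum for $\int_0^1\hat\beta^2(1-\hat\beta^2u)^{-1}du=\rho^2$.

Also $U_j=\sum_{n\in I_j}\sum_zc_{n,z}\xi(n,z)$, where $c_{n,z}$ is the conditional expectation of $Z_n(0,z)$ given the disorder at times in $I_j$ before $n$. By (10) and Lemma 4 with $h=4$,
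$$
\|U_j\|_{L^4}\le C\sigma\Big(\sum_{n\in I_j}n^{-1}\Big)^{1/2}+C\Big(\sum_{n\in I_j}n^{-3}\Big)^{1/4}\le CM^{-1/2}+o(1),
$$
with $C$ independent of $M$.

*Step 4: conclusion.* Let $M=M_N\to\infty$ so slowly that $W_N-\prod_j(1+U_j)\to0$ in $L^1$, $\sum_j\mathbb EU_j^2\to\rho^2$ and $\sum_j\mathbb EU_j^4\to0$. Lyapunov's theorem gives $\sum_jU_j\Rightarrow\mathcal N(0,\rho^2)$. The fourth-moment bound also gives $\sum_jU_j^2\to\rho^2$ and $\max_j|U_j|\to0$ in probability. Since $\log(1+u)=u-u^2/2+O(|u|^3)$ near zero, (3) follows. ∎
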